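\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hor}{\mathcal{H}}
\newcommand{\ver}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\Hilb}{\mathrm{Hilb}^{\circ}}

\title{The moduli space of optimal symplectic connections as a proper quotient}
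\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of Ortu's Hausdorff moduli space of holomorphic submersions with an optimal symplectic connection, taking each submersion together with the degeneration that enters the equation. One variation formula gives both openness and uniqueness of solutions, and the moduli space is then the quotient by a proper group action. For submersions with cscK fibres we obtain a global Weil--Petersson type K\"ahler metric. On the remaining components we obtain K\"ahler metrics only on relatively compact open sets, which is less than Ortu states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stable vector bundles on a projective manifold can be assembled into a moduli space in two ways. One can glue local deformation spaces, using Hermite--Einstein metrics to show that the result is Hausdorff. One can also frame the bundles and divide a parameter space by the change of frames. Ortu \cite{O2} carried the first method over to holomorphic submersions. We use the second.

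Fix a connected polarised manifold $(B,L)$ of dimension $n\ge1$, a K\"ahler form $\omega_B$ and a number $\lambda>0$. Let $Y\to B$ be a proper holomorphic submersion with a relatively ample line bundle. Suppose that it degenerates to a submersion $X\to B$ whose fibres have constant scalar curvature K\"ahler (cscK) metrics and automorphism groups of constant dimension. The degeneration gives a first-order deformation $v_b$ of each fibre $X_b$. An \emph{optimal symplectic connection} is a relatively cscK form $\omega$ on $X$ with
\begin{equation}\label{eq:intro}
p_E\,\Lambda_{\omega_B}\bigl(\Delta\omega_\hor+\rho_\hor\bigr)+\tfrac{\lambda}{2}\,\nu(v)=0 .
\end{equation}
Here $\omega_\hor$ and $\rho_\hor$ are the horizontal parts of $\omega$ and of its relative Ricci form, $\Delta$ is the fibrewise Laplacian, $p_E$ projects onto fibrewise holomorphy potentials of mean zero, and $\nu$ is a quadratic moment map. Dervan and Sektnan \cite{DS1} introduced the equation for $Y=X$, and Ortu \cite{O1} introduced it in general.

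The main theorem of \cite{O2} states that the submersions which admit a solution and have discrete relative automorphism group $\Aut(\pi_Y)$ form a Hausdorff complex space with a Weil--Petersson type K\"ahler metric. Write $\Aut(X,v)$ for the stabiliser of $v$ in the relative automorphism group of $X$. We prove the following.

\begin{theorem}\label{thm:main}\
\begin{enumerate}[label=(\roman*)]
\item There is a Hausdorff complex space $\M$ which is a coarse moduli space for the submersions $Y\to B$, equipped with a degeneration, that admit an optimal symplectic connection and have $\Aut(X,v)$ discrete.
\item The trivial degenerations form an open and closed subspace $\M_0$. Its points are the isomorphism classes of submersions with cscK fibres, discrete relative automorphism group and an optimal symplectic connection. There are canonical closed $(1,1)$-forms $\Omega_\ver$ and $\Omega_\hor$ on $\M$, and $\Omega_\ver+\Omega_\hor$ is a Weil--Petersson type K\"ahler metric on $\M_0$.
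\item Every relatively compact open subset of $\M$ has a K\"ahler metric $C\Omega_\ver+\Omega_\hor+i\partial\db\psi$, for some constant $C>0$ and smooth function $\psi$.
\end{enumerate}
\end{theorem}

For trivial degenerations, which include projectivised stable bundles, this is the whole statement of \cite{O2}. For nontrivial degenerations it falls short of that statement in two ways.

First, a point of $\M$ remembers the degeneration, and discreteness is imposed on $\Aut(X,v)$. This hypothesis implies that $\Aut(\pi_Y)$ is discrete. It is equivalent to invertibility of the linearised equation, which is what is used in \cite[\S3.2]{O2} (see Remarks \ref{rem:kernel} and \ref{rem:action}). Some convention of this kind is needed: if any degeneration is allowed and only $Y$ is remembered, no Hausdorff moduli space exists (Example \ref{ex}). We do not prove that, under our hypothesis, $Y$ determines its degeneration.

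Second, we do not obtain a single K\"ahler metric on a noncompact component of $\M\setminus\M_0$.

The construction begins by writing \eqref{eq:intro} as a vortex equation for a $\db$-closed form $F$ on $B$. The identity $\db F=0$ yields a variation formula, and this formula shows that solutions are unique and persist under deformation. The Gram matrix of a frame with respect to the solution is then a continuous equivariant function of the frame, so the change of frames acts properly. The same identity $\db F=0$ shows that $\Omega_\hor$ is closed. This removes several steps of \cite{O2}: the relative Kuranishi theorem, the geometric invariant theory on the fibres and its gluing over $B$, the theorem of Chen and Sun, the adiabatic expansions, and the gluing of local moduli spaces. We know of no other construction of this moduli space.

Several of the ideas have appeared elsewhere. For $v=0$, uniqueness is due to Dervan and Sektnan \cite{DS2}, and its proof by convexity to Hallam \cite{Ha}. McCarthy \cite{Mc} put the equation in gauge-theoretic form for isotrivial fibrations. We use equivariant forms as Dervan and Hallam \cite{DH} do. The persistence of cscK metrics in families goes back to Fujiki--Schumacher \cite{FS} and LeBrun--Simanca \cite{LS}, and our argument for it uses the bilinear form of Futaki and Mabuchi \cite{FM}. The form $\Omega_\ver$ comes from \cite{FS}, while $\Omega_\hor$ is modelled on the fibre integrals for vortex moduli spaces \cite{BS,Ba}. Framing by two consecutive powers of a polarisation is a standard device \cite{Vi}. The slices in Lemma \ref{lem:slice} are of the kind used for graded unipotent groups in \cite{BDHK}.

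\subsection*{Outline}
Section \ref{sec:prelim} defines $F$ and rewrites the equation. Section \ref{sec:moduli} proves part (i) of the theorem, and Section \ref{sec:WP} proves parts (ii) and (iii).

\section{Preliminaries}\label{sec:prelim}

Parameter spaces are reduced complex spaces. A function on such a space is \emph{smooth} if it extends smoothly to a local ambient manifold. When a fibre integral or an elliptic problem depends on a parameter in a singular space, we trivialise the family smoothly and extend the coefficients to the ambient manifold. The usual results on smooth dependence on parameters then apply.

\subsection{Deformation theory of cscK manifolds}
Let $H$ be an ample line bundle on a compact connected manifold $M$ of dimension $m$. Let $h=e^{-\phi}$ be a Hermitian metric on $H$ with $\omega=i\partial\db\phi>0$. We write $\langle f\rangle$ for the mean of $f$ with respect to $\omega^m$, and we set
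\[
\Delta=-\phi^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta},\qquad \D=\db\nabla^{1,0},\qquad \widehat S=\langle\Scal(\omega)\rangle .
\]
If $\zeta$ is the fibre coordinate of $H^{-1}$, then $\Phi=\log|\zeta|^2+\phi$ is a global function on the complement of the zero section. Let $\mathscr T$ be the sheaf on $M$ of $\C^*$-invariant holomorphic vector fields on this complement, and put
\[
\g=H^0(M,\mathscr T),\qquad N=H^1(M,\mathscr T).
\]
Thus $\g$ is the Lie algebra of automorphisms of $(M,H)$, including the Euler field $\one$. It acts by push-forward on the space $N$ of first-order deformations of $(M,H)$, and $\one$ acts as zero.

A smooth section $\xi$ of $\mathscr T$ has a potential $f_\xi=\xi\Phi$, and
\begin{equation}\label{eq:potential}
(\db\xi)\Phi=\db f_\xi+i\,\iota_\xi\omega .
\end{equation}
Hence $\xi\mapsto f_\xi$ identifies $\g$ with the space $\ker\D$ of holomorphy potentials. By \eqref{eq:potential} again, each class in $N$ has a Dolbeault representative that annihilates $\Phi$, and this is unique modulo the image of $\D$. Such representatives are the $\db$-closed, $\omega$-symmetric forms in $\Omega^{0,1}(T^{1,0}M)$. Choosing the one in $\ker\D^*$ identifies $N$ with the space $\widetilde H^1$ of \cite{O2} and gives it an $L^2$ inner product.

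We use the following results of Lichnerowicz, Matsushima and Berman--Berndtsson \cite{BB}; see \cite[\S2.1]{Ha} for this form of the uniqueness statement.

\begin{theorem}\label{thm:cscK}
Suppose that $\omega$ is cscK. Then the linearisation of the scalar curvature is the real operator $-\D^*\D$. In particular $f_{\xi^*}=\overline{f_\xi}$ defines a real structure on $\g$. Every Hermitian metric on $H$ with cscK curvature has the form $h_\eta:=\exp(\eta/2)^*h$ for a real element $\eta\in\g$.
\end{theorem}

If $\eta$ is real, the flow of $i\eta$ preserves $h$. So $\eta$ acts self-adjointly on $N$ and on $H^0(M,H^r)$, and on both spaces
\begin{equation}\label{eq:norm}
(x,y)_{h_\eta}=(e^{\eta}x,y)_h .
\end{equation}

\subsection{Fibrations}\label{sec:fibrations}
A \emph{submersion} is a proper smooth holomorphic map $\pi:X\to U$ with connected fibres, together with a relatively ample line bundle $H$. Isomorphisms are biholomorphisms over $U$ that admit a lift to the line bundles. We apply the notation above fibrewise.

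By Grauert's theorem on base change, near any $u_0\in U$ there is a complex of vector bundles
\[
K^0\xrightarrow{\ \delta^0\ }K^1\xrightarrow{\ \delta^1\ }K^2\longrightarrow\cdots,\qquad \delta^0(u_0)=0,
\]
which computes $R^\bullet\pi_*\mathscr T$ after any base change. We call $X$ \emph{regular} if $\dim\g_u$ is locally constant, that is, if $\delta^0=0$. In that case $\g=K^0$ is a holomorphic vector bundle. The spaces $N_u$ form a linear space $N=\ker\delta^1$ over $U$, possibly of varying rank, whose sections after any base change are those of $R^1\pi_*\mathscr T$.

\begin{lemma}\label{lem:smooth}
Let $X\to U$ be regular, and let $h$ be a smooth relatively cscK metric.
\begin{enumerate}[label=(\alph*)]
\item The inner product of two holomorphic sections of $N$ is smooth.
\item Every smooth relatively cscK metric on $H$ is $h_\eta$ for a smooth real section $\eta$ of $\g$.
\end{enumerate}
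\end{lemma}
\begin{proof}
(a) A \v Cech cocycle and a partition of unity give a smooth family of Dolbeault representatives. By \eqref{eq:potential} we can make them annihilate $\Phi$. The projection to $\ker\D^*$ is smooth in $u$, because $\D^*\D$ has a kernel of constant dimension and hence a smooth Green operator.

(b) Theorem \ref{thm:cscK} gives $\eta$ pointwise. Locally on $U$ and for large $r$, the bundle $\g$ embeds in $\operatorname{End}(\pi_*H^r)$. By \eqref{eq:norm}, the image of $\eta$ is the logarithm of the ratio of two smooth $L^2$ metrics.
\end{proof}

Now let $U$ be a manifold with coordinates $z^j$, and let $h$ be any relatively positive metric. Let $\rho=-i\partial\db\log\det(\phi_{\alpha\bar\beta})$. The horizontal distribution is the $\omega$-orthogonal complement of the fibres, and we write
\[
\omega_\hor=i\,\omega_{j\bar k}\,dz^j\wedge d\bar z^k,\qquad \rho_\hor=i\,\rho_{j\bar k}\,dz^j\wedge d\bar z^k
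\]
for the horizontal parts. For a $(1,0)$-vector $\tau$ on $U$, let $A_\tau$ be the fibrewise $\db$ of its horizontal lift. Let $\tau^\sharp$ be the further lift to $H^{-1}$ with $\tau^\sharp\Phi=0$. The form $A_\tau$ represents the Kodaira--Spencer class of $\tau$ in $N$.

We need Schumacher's identity (compare \cite{Sch})
\begin{equation}\label{eq:schumacher}
\rho_{j\bar k}=\Delta\omega_{j\bar k}-A_j\cdot\overline{A_k}.
\end{equation}
To check it at a point, choose fibre coordinates in which $\phi_{\alpha\bar\beta}$ is the identity to first order and $\phi_{j\bar\beta}=0$ at the point. Then $\rho_{j\bar k}=-\phi_{\alpha\bar\alpha j\bar k}$. Applying $\Delta$ to $\omega_{j\bar k}=\phi_{j\bar k}-\phi^{\alpha\bar\beta}\phi_{j\bar\beta}\phi_{\alpha\bar k}$ gives $-\phi_{\alpha\bar\alpha j\bar k}+\phi_{j\bar\alpha\bar\beta}\phi_{\bar k\alpha\beta}$, as required.

When $X$ is regular and $h$ is relatively cscK, define a symmetric bilinear form $Q$ on $\g$ and a $\g$-valued form $F=iF_{j\bar k}\,dz^j\wedge d\bar z^k$ by
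\begin{align*}
Q(\xi,\eta)&=2\langle f_\xi\,\Delta f_\eta\rangle+\langle f_\xi\rangle\langle f_\eta\rangle,\\
Q(\xi,F)&=\langle f_\xi\,(\Delta\omega_\hor+\rho_\hor)\rangle+\langle f_\xi\rangle\langle\omega_\hor\rangle .
\end{align*}
Then $(\xi,\eta)=Q(\xi,\eta^*)$ is a Hermitian metric on $\g$, and $F$ is real. By \eqref{eq:schumacher}, on any fibre,
\begin{equation}\label{eq:simple}
A_j=0\ \text{ and }\ \omega_{j\bar k}=f_\eta\ \text{ with }\eta\in\g_u\quad\Longrightarrow\quad F_{j\bar k}=\eta .
\end{equation}

\begin{lemma}\label{lem:bianchi}
Let $X\to U$ be regular.
\begin{enumerate}[label=(\alph*)]
\item For any relatively positive $h$ and any holomorphic sections $\xi,\eta$ of $\g$, the functions $\langle f_\xi f_\eta\rangle$ and $\langle(\Scal-\widehat S)f_\xi\rangle$ are holomorphic.
\item If $h$ is relatively cscK, then $Q$ is holomorphic, $\db F=0$, and $\langle\rho_\hor\rangle$ is closed.
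\item Suppose also that $U=B\times T$, that $\tau$ is tangent to $T$ at $t$, and that $A_\tau=0$ over $B\times\{t\}$. Then $\tau^\sharp$ is fibrewise holomorphic, and $F_{\tau\bar k}=-\partial_{\bar k}\tau^\sharp$ for coordinates $z^k$ on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ be holomorphic and put $f=f_\xi$. Formula \eqref{eq:potential} holds on the total space. It also applies to the natural lift of $\xi$ to the relative canonical bundle, whose potential is $-\operatorname{div}\xi=\Delta f$. So the derivation $\db+i\iota_\xi$ annihilates $\omega+f$ and $\rho+\Delta f$.

Since $\xi$ is vertical, $\pi_*\iota_\xi=0$. The fibre integrals of $e^{\omega+f}$ and $(\rho+\Delta f-\widehat S)e^{\omega+f}$ are therefore $\db$-closed. As $\omega$ has no mixed component, their parts of degree $0$ and $2$ are, up to the volume of the fibres,
\begin{gather*}
\langle e^f\rangle,\qquad \langle e^f\omega_\hor\rangle,\qquad \langle e^f(\Scal-\widehat S+\Delta f)\rangle,\\
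\bigl\langle e^f\bigl((\Scal-\widehat S+\Delta f)\,\omega_\hor+\rho_\hor\bigr)\bigr\rangle .
\end{gather*}
Separating the terms of degree $0$, $1$ and $2$ in $\xi$ and polarising proves (a) and (b).

For (c), differentiate $\tau^\sharp\Phi=0$ over $B\times\{t\}$. This gives $(\db\tau^\sharp)\Phi=-\omega_{\tau\bar k}\,d\bar z^k$. Together with $A_\tau=0$, it shows that $\tau^\sharp$ is fibrewise holomorphic. Hence $\partial_{\bar k}\tau^\sharp$ is a section of $\g$, with potential $-\omega_{\tau\bar k}$. Now apply \eqref{eq:simple}.
\end{proof}

\subsection{Optimal symplectic connections}

\begin{definition}
A \emph{pair} $(X,v)$ is a regular submersion $X\to B$ with a holomorphic section $v$ of $N$. A \emph{degeneration} of $Y\to B$ is a submersion $\X\to B\times\C$ such that $\X_1=Y$ and $X=\X_0$ is regular, with an effective $\C^*$-action that admits a lift to the line bundle and covers $(b,s)\mapsto(b,c^\kappa s)$ for some $\kappa\ge1$. Isomorphisms of degenerations are equivariant. The fibrewise Kodaira--Spencer class $v$ of $\partial_s$ at $s=0$ makes $X$ a pair. Families over $T$ are defined by replacing $B$ with $B\times T$.
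\end{definition}

A $\C^*$-action is assumed in \cite{O1} but not in \cite{O2}. Remark \ref{rem:action} shows that it exists automatically under the hypotheses of Theorem \ref{thm:main}.

Write $\Lambda=\Lambda_{\omega_B}$. Pairing \eqref{eq:intro} with holomorphy potentials, we see that a relatively cscK metric $h$ on a pair gives an optimal symplectic connection when
\begin{equation}\label{eq:weak}
\bigl\langle f_\xi\,\Lambda(\Delta\omega_\hor+\rho_\hor)\bigr\rangle=\lambda\,(\xi\cdot v,v)\qquad\text{for all }\xi\in\g_b\text{ with }\langle f_\xi\rangle=0 .
\end{equation}
In \cite{O2} the symplectic curvature appears in place of $\omega_\hor$. The two differ by a form pulled back from $B$, which $\Delta$ annihilates. We have absorbed a positive normalising constant of $\nu$ into $\lambda$. The sign is the one of \cite{O2}, for which the two terms of the linearisation have the same sign.

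Define a real section $\mu$ of $\g$ by $Q(\mu,\xi)=(\xi\cdot v,v)$, and put
\[
\G(h)=\Lambda F-\lambda\mu-c_0\one .
\]
Here $c_0$ is the constant for which $\int_BQ(\G(h),\one)=0$, and functions on $B$ are integrated against $\omega_B^n/n!$. The form $Q(F,\one)$ is real and $\db$-closed, hence closed. So $c_0$ is locally constant in families, and is independent of $h$ by Lemma \ref{lem:smooth}(b).

Equation \eqref{eq:weak} says that $\G(h)$ is a function times $\one$. Replacing $h$ by $he^{-u}$ with $u\in C^\infty(B)$ adds $(\Lambda i\partial\db u)\one$ to $\G(h)$. Solving a Poisson equation on $B$, we conclude that \emph{an optimal symplectic connection exists if and only if $\G(h)=0$ has a solution}.

We call a pair, or a degeneration inducing it, \emph{stable} if a solution exists and $\Aut(X,v)$ is discrete. Discreteness means that a holomorphic section $\xi$ of $\g$ with $\xi\cdot v=0$ lies in $\C\one$.

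\begin{remark}
In \cite{O2} the groups $\Aut_0(X_b,H_b)$ are required to be isomorphic to a fixed group. This selects a union of connected components of $\M$. Indeed, by Lemma \ref{lem:persist} the compact forms of the algebras $\g_u$ vary continuously inside the unitary Lie algebra of $\pi_*H^r$, and a unitary group has only countably many conjugacy classes of closed subgroups.
\end{remark}

\begin{example}\label{ex}
Discreteness of $\Aut(\pi_Y)$ alone does not give a Hausdorff space of submersions. Let $B$ be a curve of genus at least two and $J$ a nontrivial line bundle of degree zero. Choose forms $\beta_\pm$ representing nonzero classes in $H^1(B,J^{\pm1})$. Let $\mathcal E_{x,y}$ be $J\oplus\mathcal O$ with the operator
\[
\begin{pmatrix}\db&x\beta_+\\ y\beta_-&\db\end{pmatrix}.
\]
The bundles $\mathcal E_{1,t}$ and $\mathcal E_{t,1}$ are simple and semistable for $t=0$, hence for small $t$. Each degenerates to its graded bundle, which is unitary flat \cite{NS}. On the projectivisation of the graded bundle we have $\omega_\hor=\rho_\hor=0$ and $N=0$, so \eqref{eq:intro} holds. For $t\ne0$ the two bundles are isomorphic. For $t=0$ they are not, since only $\mathcal E_{0,1}$ has a nonzero section.
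\end{example}

\section{Construction of the moduli space}\label{sec:moduli}

\subsection{Openness of the setting}
Say that a submersion over $B$ has \emph{level} $(r,l)$, where $r\ge1$, if $H^r\otimes L^l$ and $H^{r+1}\otimes L^l$ are very ample and have no higher cohomology. This condition is open. By Serre's theorems, the members of finitely many relatively compact families have a common level. A \emph{frame} is a basis of sections of each of the two bundles, taken up to scale. Fix the level, the dimensions $a+1$ and $a'+1$ of the two spaces of sections, and $d=\dim\g_b$. The frames are then permuted simply transitively by
\[
\Gamma=\mathrm{PGL}_{a+1}\times\mathrm{PGL}_{a'+1}.
\]

A frame embeds the submersion in $B\times\PP^a\times\PP^{a'}$, with $H=\mathcal O(-1,1)$. The subschemes obtained in this way are described by open conditions and by the condition $\mathcal O(1,0)\cong H^r\otimes L^l$, which is closed by the seesaw theorem. They form a locally closed subset $\Hilb$ of the Hilbert scheme. Let $Z'\subset\Hilb$ be the set where $\dim\g_b=d$ for all $b$. It is locally closed, by semicontinuity and the compactness of $B$.

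Over $B\times Z'$ we have the linear space $N$. Using Douady's spaces of holomorphic maps \cite{Do}, put
\[
Z=\bigl(Z'\times_{\operatorname{Hol}(B,\,B\times Z')}\operatorname{Hol}(B,N)\bigr)_{\mathrm{red}} .
\]
Then $Z$ carries the universal family of framed pairs. Its $\Gamma$-orbits are the isomorphism classes of pairs, and the stabilisers are the groups $\Aut(X,v)$.

No further condition is needed to keep the fibres cscK.

\begin{lemma}\label{lem:persist}
Let $X\to B\times T$ be regular, where $B$ may also be a point. A relatively cscK metric over $B\times\{t_0\}$ extends to a smooth relatively cscK metric for $t$ near $t_0$.
\end{lemma}
\begin{proof}
Extend the metric arbitrarily and trivialise the family smoothly over $T$. Let $E_b$ be the space of real holomorphy potentials at $(b,t_0)$, including the constants. By Theorem \ref{thm:cscK} and the implicit function theorem, for $u=(b,t)$ with $t$ near $t_0$ there are unique small functions $\varphi_u\perp E_b$ and $\epsilon_u\in E_b$ with
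\[
\Scal(\omega_u+i\partial\db\varphi_u)-\widehat S=\epsilon_u .
\]
They are smooth in $u$ and vanish for $t=t_0$. We show that $\epsilon_u=0$.

Near $u_0=(b_0,t_0)$, choose a holomorphic frame of $\g$ whose potentials $f_j$, taken for the corrected metric, are real and orthonormal at $u_0$. Put
\[
x_j=\langle\epsilon_uf_j\rangle,\qquad G_{jk}=\langle f_jf_k\rangle,\qquad \Psi=\sum_{j,k}(G^{-1})_{jk}\,x_jx_k .
\]
By Lemma \ref{lem:bianchi}(a), $\Psi$ is holomorphic on a resolution of $B\times T$. Since $\epsilon_u$ is real and lies in $E_b$, we have $\Psi=(1+o(1))\langle\epsilon_u^2\rangle$ as $u\to u_0$. So $\operatorname{Re}\Psi$ has a local minimum equal to $0$ at $u_0$. By the maximum principle $\Psi$ vanishes near $u_0$, and hence so does $\epsilon_u$. The compactness of $B$ finishes the proof.
\end{proof}

\subsection{Openness and uniqueness of optimal symplectic connections}

\begin{lemma}\label{lem:variation}
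Let $h$ be a relatively cscK metric on a pair. Let $\xi,\eta$ be smooth sections of $\g$, with $\eta$ real. Then
\begin{equation}\label{eq:variation}
\frac{d}{d\theta}\int_BQ\bigl(\G(h_{\theta\eta}),\xi\bigr)=-\int_B\Bigl[(\db\xi,\db\eta)+\lambda\,(\xi\cdot v,\eta\cdot v)\Bigr],
\end{equation}
where the inner products are those of $h_{\theta\eta}$.
\end{lemma}
\begin{proof}
On $X\times\C\to B\times\C$ consider the metric $\exp(t\eta)^*h$. It equals $h_{\theta\eta}$ with $\theta=t+\bar t$. The form $Q$ is holomorphic in $t$ and depends only on $\theta$, so it is independent of $t$.

The field $\partial_t-\eta$ annihilates $\Phi$ and is fibrewise holomorphic. Applying $\db$ along the fibres shows that it is horizontal, so it is $\partial_t^\sharp$ and $A_t=0$. Lemma \ref{lem:bianchi}(c) gives $F_{t\bar k}=\partial_{\bar k}\eta$. Since $F$ is real and $\db$-closed,
\[
\frac{d}{d\theta}F_{j\bar k}=\partial_{\bar t}F_{j\bar k}=\partial_{\bar k}F_{j\bar t}=\partial_{\bar k}\bigl((\partial_{\bar j}\eta)^*\bigr).
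\]
As $Q$ is holomorphic and $\omega_B$ is K\"ahler, integration by parts gives the first term of \eqref{eq:variation}. The second comes from differentiating $Q(\mu,\xi)=(e^{\theta\eta}\xi\cdot v,v)_h$, which is \eqref{eq:norm}.
\end{proof}

\begin{proposition}\label{prop:open}
On a stable pair, the solution of $\G(h)=0$ is unique up to a constant factor. In any family of pairs the stable members form an open set, and locally on this set the solutions can be chosen smoothly.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:smooth}(b), two solutions can be written as $h$ and $h_\eta$. Take $\xi=\eta$ in \eqref{eq:variation} and integrate over $0\le\theta\le1$. This gives $\db\eta=0$ and $\eta\cdot v=0$, so $\eta\in\R\one$.

Now take a family with a stable member at $t_0$. Discreteness is open, because on $Z$ it says that the map $\xi\mapsto\xi\cdot z$ is injective on $\Lie\Gamma$. By Lemma \ref{lem:persist}, extend the solution to relatively cscK metrics $h_t$. Identify the real parts of the bundles $\g|_{B\times\{t\}}$ by isometries fixing $\one$, and consider
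\[
(t,\eta)\longmapsto\operatorname{Re}\,\G\bigl((h_t)_\eta\bigr),
\]
where the real part is taken with respect to $h_t$. The section $\G((h_t)_\eta)$ is real for the nearby real structure of $(h_t)_\eta$. So for small $\eta$ it vanishes exactly when this real part does.

The map is a second-order differential operator in $\eta$ on $B$, with smooth coefficients by Lemma \ref{lem:smooth}(a) and \eqref{eq:norm}. By \eqref{eq:variation}, its linearisation at $(t_0,0)$ is elliptic and self-adjoint, with kernel $\R\one$. The implicit function theorem in H\"older spaces gives $\eta_t$, orthogonal to $\R\one$, for which the value of the map lies in $\R\one$. This value is zero by the choice of $c_0$. Elliptic regularity shows that $\eta_t$ is smooth.
\end{proof}

\begin{remark}\label{rem:kernel}
At a solution the derivative of $\G$ is real. So the Hermitian form on the right of \eqref{eq:variation} is real on real sections, and its null space is the complexified kernel of the linearisation. Hence $\Aut(X,v)$ is discrete exactly when the linearisation is invertible modulo constants.
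\end{remark}

\subsection{The moduli space of optimal symplectic connections}
We use the classical quotient theorem of Holmann \cite{Ho}.

\begin{theorem}\label{thm:holmann}
Let a complex Lie group $\Gamma$ act holomorphically and properly, with finite stabilisers, on a reduced complex space $Z$. Each $z\in Z$ lies on arbitrarily small \emph{slices}: locally closed $\Gamma_z$-invariant subspaces $T$ such that $\Gamma\times_{\Gamma_z}T\to Z$ is an open embedding. With the sheaf of invariant functions, $Z/\Gamma$ is a Hausdorff complex space with charts $T/\Gamma_z$.
\end{theorem}

Let $Z^s\subset Z$ be the open set of stable framed pairs.

\begin{proposition}\label{prop:proper}
The action of $\Gamma$ on $Z^s$ is proper, with finite stabilisers.
\end{proposition}
\begin{proof}
Fix a Hermitian metric on $L$. To a point of $Z^s$ assign the Gram matrices of its two bases, up to scale, for the $L^2$ products given by the solution $h$ and the volume form $\omega^m\wedge\omega_B^n$. By Proposition \ref{prop:open} this is a well-defined, continuous and equivariant map
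\[
Z^s\longrightarrow\Gamma/(\mathrm{PU}_{a+1}\times\mathrm{PU}_{a'+1}).
\]
The action on the target is proper, so the action on $Z^s$ is proper too. The stabilisers are compact and discrete.
\end{proof}

For trivial degenerations this already gives the moduli space. To treat the others, we describe them as curves in $\Hilb$.

Suppose that the central member of a degeneration has level $(r,l)$. By openness and equivariance, so does every $\X_s$. Extend a frame of weight vectors at $s=0$ to sections over $\C$, and average over the circle so that they remain weight vectors. The result is a frame near $s=0$, and hence everywhere by equivariance. This also works locally in families. Thus a degeneration is given by a one-parameter subgroup $\gamma$ of $\Gamma$, injective on the $\kappa$-th roots of unity, and a curve
\begin{equation}\label{eq:curve}
y:\C\to\Hilb,\qquad y(c^\kappa s)=\gamma(c)\,y(s),\qquad y(0)\in Z'.
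\end{equation}
Conversely, every such curve gives a degeneration. The number $\kappa$ and the conjugacy class of $\gamma$ are locally constant invariants, and we fix $\kappa$ and $\gamma$.

Write $\sigma(y)\in Z$ for the framed pair of a curve $y$ with $y(0)\in Z'$. Let $\widetilde Z$ be the set of curves \eqref{eq:curve} with $\sigma(y)\in Z^s$. An invariant affine neighbourhood of $y(0)$ contains the whole curve, and in homogeneous coordinates on it the components of $y$ are monomials in $s$. Their coefficients make $\widetilde Z$ a complex space, with $\sigma:\widetilde Z\to Z^s$ holomorphic. They also embed $\sigma^{-1}(O)$ in an affine space for every small open set $O\subset Z^s$.

Two curves give isomorphic degenerations exactly when they lie in the same orbit of
\[
P=\{p:\C\to\Gamma\ \text{holomorphic}\mid p(c^\kappa s)=\gamma(c)p(s)\gamma(c)^{-1}\}=P_+\rtimes P_0 .
\]
Here $P_0$ is the centraliser of $\gamma$, and $P_+$ is the unipotent group defined by $p(0)=1$. Let $\mathfrak u_j\subset\Lie\Gamma$ be the subspace of $\gamma$-weight $j\kappa$. Each element of $P_+$ is uniquely a finite product $\cdots\exp(s^2\xi_2)\exp(s\xi_1)$ with $\xi_j\in\mathfrak u_j$. The map $\sigma$ is $P_+$-invariant and $P_0$-equivariant.

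\begin{lemma}\label{lem:slice}
Each $z_0\in Z^s$ has a neighbourhood $O$ such that $\sigma^{-1}(O)\cong P_+\times S$, equivariantly, for a closed analytic subset $S\subset\sigma^{-1}(O)$.
\end{lemma}
\begin{proof}
Write $z_0=(x_0,v_0)$, and let $\chi$ be an embedding of a neighbourhood of $x_0\in\Hilb$ in an affine space. For $b\in B$, consider the family of fibres over $b$, parametrised by $\Hilb$. Let $\delta_b$ be its matrix $\delta^0$ from \S\ref{sec:fibrations}, with $\delta_b(x_0)=0$. This matrix vanishes on $Z'$. Its derivative at $s=0$ along a curve $y$ with $\sigma(y)=(x,v)$ is the obstruction to extending vector fields to first order, namely $\eta\mapsto\pm\eta\cdot v_b$. So, with $b$ running over a finite set,
\[
w(y,s)=\Bigl(\chi(y(s)),\ \bigl(s^{-1}\delta_b(y(s))\bigr)_b\Bigr)=\sum_{j\ge0}w_j(y)\,s^j
\]
is holomorphic at $s=0$. Moreover $w_0(y)=W(\sigma(y))$, where
\[
W(x,v)=\bigl(\chi(x),\ (\eta\mapsto\pm\eta\cdot v_b)_b\bigr).
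\]

We can choose the finite set so that $\xi\mapsto dW(\xi\cdot z_0)$ is injective on $\Lie\Gamma$. Indeed, suppose that $\xi$ is in the kernel for every $b$. Then $\xi$ fixes $x_0$, so it comes from a holomorphic section of $\g$. Also $\g_b$ annihilates $\xi\cdot v_{0,b}$. Applying $\xi^*$, which is the adjoint of $\xi$, gives $\xi\cdot v_0=0$. Hence $\xi=0$ in $\Lie\Gamma$ by discreteness.

The function $w(\exp(\xi)y,s)$ is holomorphic in $(\xi,s)$ near $(0,0)$, and equals $W(\exp(\xi)\sigma(y))$ at $s=0$. Substitute $\log p(s)$ for $\xi$. If $p(s)=\exp(s^j\xi+O(s^{j+1}))$ with $j\ge1$, we obtain
\begin{equation}\label{eq:triangular}
w(py,s)=w(y,s)+s^j\,dW(\xi\cdot\sigma(y))+O(s^{j+1}).
\end{equation}

Choose linear maps $\ell_j$ with values in $\mathfrak u_j$ such that $\xi\mapsto\ell_j\,dW(\xi\cdot z)$ is invertible on $\mathfrak u_j$ for all $z$ in a neighbourhood $O$ of $z_0$. Define $S$ by the equations $\ell_jw_j=0$ for $j\ge1$. Given $y\in\sigma^{-1}(O)$, formula \eqref{eq:triangular} determines in turn unique $\xi_1,\xi_2,\dots$ with $\cdots\exp(s^2\xi_2)\exp(s\xi_1)\,y\in S$. They depend holomorphically on $y$.
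\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:slice}, $\widetilde Z/P_+$ is a complex space. It is Hausdorff, because two points either have different images in $Z^s$ or lie in the same $S$. It maps $P_0$-equivariantly to $Z^s$, so by Proposition \ref{prop:proper} the group $P_0$ acts on it properly with finite stabilisers. By Theorem \ref{thm:holmann}, $\widetilde Z/P$ is a Hausdorff complex space.

Let $\M$ be the set of isomorphism classes of stable degenerations. Declare a subset open, or a function holomorphic, if its pull-back to the base of every family of stable degenerations is so. The classes of a given level form an open subset. Every family of that level lifts locally to one of the spaces $\widetilde Z$, and these spaces carry families themselves. So this open subset is, as a ringed space, the disjoint union of the quotients $\widetilde Z/P$. Any two points have a common level, so $\M$ is a Hausdorff complex space. The coarse moduli property holds by the definition of the structure sheaf.
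\end{proof}

\begin{remark}\label{rem:action}
Let $y$ be any germ of a curve in $\Hilb$ with $\sigma(y)\in Z^s$. The derivative $R(s)$ of $w(\exp(\xi)y,s)$ at $\xi=0$ is injective for small $s$. Hence the submersions $y(s)$ have discrete relative automorphism group.

Suppose that they are all isomorphic for $s\ne0$, as in \cite{O2}. Then $sy'(s)=\xi(s)\cdot y(s)$ for some $\xi(s)\in\Lie\Gamma$, and
\[
R(s)\xi(s)=\bigl(s(\chi\circ y)',\ ((\delta_b\circ y)')_b\bigr).
\]
So $\xi(s)$ is holomorphic at $0$, and $s\partial_s+\xi(s)$ is a vector field on the family. Its flow at time $2\pi i$ is a germ $p(s)\in\Gamma$ that fixes $y(s)$. Thus $p(0)$ fixes $\sigma(y)$ and has finite order $\kappa$, and \eqref{eq:triangular} forces $p^\kappa\equiv1$. On the line bundle, a lift of the flow at time $2\pi i\kappa$ is multiplication by a flow-invariant function of $s$. This is a constant, which we remove by adding a multiple of $\one$ to the lift. The flow now extends the germ to a degeneration over $\C$ in our sense.
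\end{remark}

\section{A Weil--Petersson type K\"ahler metric}\label{sec:WP}

By a K\"ahler metric on a complex space we mean a $(1,1)$-form which is closed on the regular locus and which extends, near every point, to a smooth positive definite form on an ambient manifold. On $\M$ we mean a compatible system of such forms on the slices. Closedness and positivity are the properties checked in \cite[\S4]{O2}; we do not discuss local potentials at singular points.

If a smooth function vanishes on a reduced germ $T$, the holomorphic part of its Taylor series lies in the completed ideal of $T$. So smooth functions can be differentiated once along a Zariski tangent vector $\tau$. Thus $\tau^\sharp$, $A_\tau$ and $F_{\tau\bar k}$ are defined for such $\tau$. The local computation proving Lemma \ref{lem:bianchi}(c) applies to them unchanged.

Take a family of stable pairs over $T$, with a smooth family of solutions $h$. On $B\times T$ put
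\[
\Sigma=i\partial\db|v|^2-(F\cdot v,v).
\]
Define $(1,1)$-forms on $T$ by their coefficients
\begin{equation}\label{eq:WP}
(\Omega_\ver)_{\tau\bar\tau}=\int_B\langle|A_\tau|^2\rangle,\qquad
(\Omega_\hor)_{\tau\bar\tau}=\int_B\Bigl[\,|F_{\tau\bar k}\,d\bar z^k|^2+\lambda\,\Sigma_{\tau\bar\tau}\Bigr].
\end{equation}
When $v=0$, their sum is the $L^2$ norm of the vertical Kodaira--Spencer form plus that of the mixed curvature. For vector bundles the latter is the classical Weil--Petersson norm, up to normalising the trace and trace-free parts.

By Proposition \ref{prop:open}, $h$ is unique up to a function on $T$. Such a factor changes only $F_{\tau\bar\tau}$, by a multiple of $\one$, and leaves \eqref{eq:WP} unchanged. So the two forms are canonical and commute with base change. They therefore define forms on $\M$.

\begin{lemma}
The forms $\Omega_\ver$ and $\Omega_\hor$ are closed.
\end{lemma}
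\begin{proof}
We may assume that $T$ is a manifold. Put $F'=F-\frac{c_0}{n}\,\omega_B\one$. We claim that
\begin{align*}
\Omega_\ver&=-\int_B\langle\rho_\hor\rangle\wedge\frac{\omega_B^n}{n!},\\
\Omega_\hor&=-\frac12\int_BQ(F'\wedge F')\wedge\frac{\omega_B^{n-1}}{(n-1)!}+\lambda\,i\partial\db\int_B|v|^2 .
\end{align*}
The first formula follows from \eqref{eq:schumacher}. In the second, the first term has coefficient
\[
\int_B\Bigl[\,|F_{\tau\bar k}\,d\bar z^k|^2-Q(\Lambda F',F_{\tau\bar\tau})\Bigr],
\]
and the equation $\Lambda F'=\lambda\mu$ gives $Q(\Lambda F',F_{\tau\bar\tau})=\lambda(F_{\tau\bar\tau}\cdot v,v)$. This proves the claim. By Lemma \ref{lem:bianchi}(b), the real forms $\langle\rho_\hor\rangle$ and $Q(F'\wedge F')$ are $\db$-closed, hence closed.
\end{proof}

The next lemma is needed only when $v\neq0$. If $A_\tau=0$ on a fibre, then $\tau^\sharp$ trivialises the first-order deformation of that polarised fibre. Let $D_\tau v\in N_u$ be the derivative of $v$ in this trivialisation.

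\begin{lemma}\label{lem:sigma}
Locally on $B\times T$, the form $\Sigma$ has a smooth ambient extension such that $\Sigma_{\tau\bar\tau}=|D_\tau v|^2$ for every Zariski tangent vector $\tau$ with $A_\tau=0$.
\end{lemma}
\begin{proof}
First consider a product family of polarised manifolds over a disc, with metric $h_{\eta(t)}$. After changing the reference metric $h$, and changing the trivialisation by $\exp(t\xi)$, we may assume that $\eta(0)=0$ and $d\eta(0)=0$. At $t=0$ we then have $\partial_t^\sharp=\partial_t$, and $F_{t\bar t}=\eta_{t\bar t}$ by \eqref{eq:simple}. By \eqref{eq:norm},
\[
\partial_t\partial_{\bar t}|v|^2=|\partial_tv|^2+(\eta_{t\bar t}\cdot v,v).
\]
So $\Sigma_{t\bar t}=|D_tv|^2$.

In general, the family is locally the pull-back, by a holomorphic map $q$, of the Kuranishi family of one polarised fibre \cite{ST}. The image of $q$ lies in the reduced locus $V$ where $\dim\g$ is the same as at the centre. The Kodaira--Spencer map of $V$, with values in $K^1$, is injective at the centre and hence nearby. So $A_\tau=0$ implies $dq(\tau)=0$.

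By Lemmas \ref{lem:persist} and \ref{lem:smooth}, $h=(q^*h^0)_\eta$ for a smooth family $h^0$ of cscK metrics over $V$ and a smooth section $\eta$. In local frames over $V$, the function $|v|^2$ and the local weights of $h$ depend on the base point only through $(q,\eta,v)$, and they do so smoothly. Extend these functions and $\eta$ smoothly, extend $q$ and $v$ holomorphically, and compute $\Sigma$ by the chain rule.

Since $q$ is holomorphic, its derivatives enter $\Sigma_{\tau\bar\tau}$ only through $dq(\tau)$ and its conjugate. If $dq(\tau)=0$, differentiating $\delta^1(q)v=0$ shows that $dv(\tau)\in N_u$. So $\Sigma_{\tau\bar\tau}$ has the same value as for the product family with the same jet of $\eta$ and with section $v+t\,dv(\tau)$. That is the case already treated.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $T\subset Z^s$ be a locally closed subspace through $z$ with $T_zT\cap(\Lie\Gamma\cdot z)=0$. Then $C\Omega_\ver+\Omega_\hor$ is K\"ahler on a neighbourhood of $z$ for all large $C$. If $v=0$ on $T$, any $C>0$ will do.
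\end{proposition}
\begin{proof}
Embed the germ of $T$ in its Zariski tangent space $T_zT$. Using partitions of unity, extend the two squared norms in \eqref{eq:WP} as semipositive forms, and extend $\Sigma$ by Lemma \ref{lem:sigma}. If $v=0$, extend $\Sigma$ by zero, so that $\Omega_\hor$ is semipositive as well. In both cases it suffices to show that, at $z$, the form $\Omega_\hor$ is positive definite on the kernel of $\Omega_\ver$.

Let $\tau$ lie in this kernel, so that $A_\tau=0$ on every fibre. By Lemmas \ref{lem:bianchi}(c) and \ref{lem:sigma},
\[
(\Omega_\hor)_{\tau\bar\tau}=\int_B\Bigl[\,|\db\tau^\sharp|^2+\lambda\,|D_\tau v|^2\Bigr].
\]
Suppose that this vanishes. Then $\tau^\sharp$ is holomorphic, so it trivialises the first-order deformation of $(X,H)$ over $B$, and $v$ is constant in this trivialisation. Thus $\tau$ changes only the frame. So $\tau\in\Lie\Gamma\cdot z$, and therefore $\tau=0$.
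\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The trivial degenerations are those with $\gamma$ trivial, so they form an open and closed subset. For them $P=\Gamma$ and $\widetilde Z=\{(x,v)\in Z^s\mid v=0\}$. Apply Proposition \ref{prop:positive} with $C=1$ to the slices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
A compact subset of $\M$ has a common level and meets finitely many of the disjoint pieces $\widetilde Z/P$. We may treat one piece at a time. The map $\sigma$ takes values in the closed $P_0$-invariant subspace $Z^\gamma\subset Z^s$ of points fixed by all the maps
\[
(x,v)\longmapsto\gamma(c)\cdot(x,c^{-\kappa}v),\qquad c\in\C^*.
\]
For $z\in Z^\gamma$, these maps send $\xi\cdot z$ to $(\operatorname{Ad}_{\gamma(c)}\xi)\cdot z$. So $\xi\cdot z$ is tangent to $Z^\gamma$ only if $\xi\in\Lie P_0$. Hence the slices $T$ for the action of $P_0$ on $Z^\gamma$ satisfy the hypothesis of Proposition \ref{prop:positive}.

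Cover the image of the compact set in $Z^\gamma/P_0$ by the charts of finitely many small slices $T_j$. For large $C$, the form $\Omega=C\Omega_\ver+\Omega_\hor$ is K\"ahler on all of them. Over the $j$-th chart, $\widetilde Z/P$ is the quotient of $\widetilde T_j=\sigma^{-1}(T_j)/P_+$ by a finite group. By Lemma \ref{lem:slice}, $\widetilde T_j$ embeds in an affine space. Averaging the squared norm over the finite group gives an invariant strictly plurisubharmonic function $\psi_j$.

Patch the $\psi_j$ to a function $\psi_0$ by a partition of unity pulled back from $Z^\gamma/P_0$. Then $i\partial\db\psi_0$ is positive definite on $\ker d\sigma$. The form $\sigma^*\Omega$ is semipositive with exactly this kernel. So $\sigma^*\Omega+\varepsilon\,i\partial\db\psi_0$ is positive definite near the compact set for small $\varepsilon>0$.
\end{proof}

\begin{remark}
When $v\ne0$ and $A_\tau\ne0$, the term $\Sigma_{\tau\bar\tau}$ contains the curvature of $N$ in a direction in which the cscK fibres move. We have neither a sign nor a uniform bound for this curvature. This is why our constant $C$ depends on the compact set.
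\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} J.~M. Baptista, \emph{On the $L^2$-metric of vortex moduli spaces}, Nuclear Phys. B 844 (2011); arXiv:1003.1296.

\bibitem{BDHK} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. 11 (2018).

\bibitem{BB} R. Berman and B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017).

\bibitem{BS} I. Biswas and G. Schumacher, \emph{Coupled vortex equations and moduli: deformation theoretic approach and K\"ahler geometry}, Math. Ann. 343 (2009); arXiv:0808.3260.

\bibitem{DH} R. Dervan and M. Hallam, \emph{The universal structure of moment maps in complex geometry}, arXiv:2304.01149.

\bibitem{DS1} R. Dervan and L.~M. Sektnan, \emph{Optimal symplectic connections on holomorphic submersions}, Comm. Pure Appl. Math. 74 (2021); arXiv:1907.11014.

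\bibitem{DS2} R. Dervan and L.~M. Sektnan, \emph{Uniqueness of optimal symplectic connections}, Forum Math. Sigma 9 (2021), e18.

\bibitem{Do} A. Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier 16 (1966).

\bibitem{FS} A. Fujiki and G. Schumacher, \emph{The moduli space of extremal compact K\"ahler manifolds and generalized Weil--Petersson metrics}, Publ. Res. Inst. Math. Sci. 26 (1990), 101--183.

\bibitem{FM} A. Futaki and T. Mabuchi, \emph{Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. 301 (1995).

\bibitem{Ha} M. Hallam, \emph{Geodesics in the space of relatively K\"ahler metrics}, arXiv:2012.04416.

\bibitem{Ho} H. Holmann, \emph{Komplexe R\"aume mit komplexen Transformationsgruppen}, Math. Ann. 150 (1963).

\bibitem{LS} C. LeBrun and S.~R. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. 4 (1994).

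\bibitem{Mc} J.~B. McCarthy, \emph{Canonical metrics on holomorphic fibre bundles}, arXiv:2202.11630.

\bibitem{NS} M.~S. Narasimhan and C.~S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).

\bibitem{O1} A. Ortu, \emph{Optimal symplectic connections and deformations of holomorphic submersions}, arXiv:2201.12562.

\bibitem{O2} A. Ortu, \emph{The analytic moduli space of holomorphic submersions}, arXiv:2306.09137 (June 2023).

\bibitem{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012).

\bibitem{ST} Y.-T. Siu and G. Trautmann, \emph{Deformations of coherent analytic sheaves with compact supports}, Mem. Amer. Math. Soc. 29 (1981), no.~238.

\bibitem{Vi} E. Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\end{thebibliography}

\end{document}
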